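\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\eps}{\epsilon}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Solve}{\textsc{Solve}}

\title{A Short Proof of the Reduction from Online Algorithms\\ to Local Computation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reingold and Vardi proved that every crisp neighborhood-dependent online algorithm can be turned into a local computation algorithm (LCA) on $d$-light graphs. The LCA takes either $O(\log n\log\log n)$ time and $O(\log^2 n)$ space, or $O(\log^2 n)$ time and $O(\log n\log\log n)$ space. In expectation, both versions take $O(\log\log n)$ time and $O(\log n)$ space.

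We give a short proof of this theorem. A single potential function shows that the number of edges examined in an inquiry has a bounded exponential moment, which gives the high-probability bounds and the expected bounds together. The two LCAs are one memoized recursion with two ways of storing its table. As a by-product, the space of the second drops to $O(\log n)$.
\end{abstract}

\section{Introduction}

A \emph{local computation algorithm} (LCA) reports a requested piece of the solution to a large problem without computing the rest. It may be asked, for instance, whether a vertex of a huge network belongs to a maximal independent set. It must answer in polylogarithmic time and space, and its answers to all such inquiries must describe the same set. The model is due to Rubinfeld, Tamir, Vardi and Xie~\cite{RTVX11}.

A general way to build an LCA is to simulate an online algorithm on a random arrival order. The value of a vertex then depends only on its earlier neighbors, their earlier neighbors, and so on. Nguyen and Onak~\cite{NO08} bounded the expected size of this set in bounded-degree graphs. Alon, Rubinfeld, Vardi and Xie~\cite{ARVX12} and Mansour, Rubinstein, Vardi and Xie~\cite{MRVX12} gave high-probability bounds and generated the order from a polylogarithmic seed. Reingold and Vardi~\cite{RV16} reduced the seed to $O(\log n)$ bits by placing the vertices in a constant number of \emph{levels}. They also extended the method to \emph{$d$-light} graphs, which include bounded-degree graphs and $G(n,d/n)$. This paper simplifies the proof of their main theorem.

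\subsection{Our Contributions}

Let $d$ be a constant, and let $F$ be a search problem solved by a crisp neighborhood-dependent online algorithm (see Section~\ref{sec:prelim}). We reprove \cite[Theorem~7.2]{RV16}, which states that on $d$-light graphs $F$ has
\begin{enumerate}[noitemsep]
\item an LCA that uses $O(\log n\log\log n)$ time and $O(\log^2 n)$ space with high probability, and
\item an LCA that uses $O(\log^2 n)$ time and $O(\log n\log\log n)$ space with high probability,
\end{enumerate}
and that both use $O(\log\log n)$ time and $O(\log n)$ space in expectation.

The original analysis has five parts: comparison lemmas for binomial distributions, a concentration bound for degrees, a concentration bound for levels, an induction over the levels, and a count of paths and pairs of paths for the expectations. We replace all five by one inequality, Lemma~\ref{lem:moment}.

The inequality rests on two observations. First, if we explore from the latest vertex to the earliest, then a neighbor that is not needed when it is first seen is never needed. Each vertex is therefore decided once, by a fresh random level. Second, suppose that a vertex of level $\ell$ waiting to be explored has weight proportional to $2^\ell$. Then its weight pays, on average, for its edges and for the weights of all the vertices that it brings in.

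The algorithms are simpler as well. The second LCA of~\cite{RV16} relabels the vertices by rank and maintains two adjacency structures. Ours runs the same recursion as the first LCA, records its decisions, and replays them whenever it needs an old result. This also lowers the space to $O(\log n)$ (Corollary~\ref{cor:logspace}).

The only outside tool is the hash family of Meka, Reingold, Rothblum and Rothblum~\cite{MRRR14}, on which~\cite{RV16} also relies. We recall a construction in the appendix.

\subsection{Related Work}

The closest simplification we know of is a note by Vardi~\cite{Var17}. It treats bounded-degree graphs with fully independent ranks. It keeps the induction over levels from~\cite{RV16}, and bounds the expectation separately by counting paths.

Several of our ingredients are borrowed. The ordering by levels is that of~\cite{RV16}, and levels were used earlier as an analytical device in~\cite{MRVX12}. Exploration by decreasing rank appears in the second construction of~\cite{RV16}, where it serves to assign short labels; here it drives the probabilistic analysis. Lemma~\ref{lem:tail} uses the same idea as their passage from static to adaptive independence.

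Following a set of pending vertices step by step is the classical way to bound components of sparse random graphs (e.g.,~\cite{Karp90}), and weighting by type is standard for multi-type branching processes. Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM26} recently used a supermartingale to simplify the average-case analysis of the pruned greedy recursion for maximal independent set. Their potential counts paths, and bounds an expectation for that particular algorithm. Finally, storing positions in adjacency lists instead of names, and recomputing what was not stored, are familiar from space-efficient depth-first search~\cite{EHK15,Hag18}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:vicinity} proves the exponential moment bound for truly random levels, and Section~\ref{sec:seed} carries it over to a logarithmic seed. Section~\ref{sec:lca} states and proves the main theorem.

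\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ be a simple undirected graph with $V=[n]$. For $S\subseteq V$, let $E_S$ be the set of edges with at least one endpoint in $S$, and let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. We work in the unit-cost RAM with words of $\Theta(\log n)$ bits. The degree of a vertex, and the neighbor at a given \emph{position} of its adjacency list, are available in constant time. Space is measured in bits and includes the random seed; short fields are packed into words.

\subsection{Local Computation Algorithms}

\begin{definition}[LCA]
A \emph{$(t(n),s(n),\delta(n))$-LCA} for a search problem is a randomized algorithm that answers any inquiry $v\in V$ within time $t(n)$ and space $s(n)$, except with probability $\delta(n)$. For every value of its seed, its answers to all inquiries must form one feasible solution.
\end{definition}

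When the graph is random, it is independent of the seed, and probabilities are taken over both.

\begin{definition}[Crisp neighborhood-dependent online algorithm]
Given a total order $\prec$ on $V$, a \emph{neighborhood-dependent online algorithm} $\mcA$ defines a function $f$ on $V$ by
\[
f(u)=\mcA\Bigl(u,\ \bigl((x,f(x)) : x\in N(u),\ x\prec u\bigr)\Bigr),
\]
where the pairs are listed in the order $\prec$. It \emph{solves} $F$ if $f$ is a feasible solution for every graph and every order. It is \emph{crisp} if its values have $O(1)$ bits, and on a read-only input of $j$ pairs it takes $O(j+1)$ time and $O(j+1)$ space, besides a constant number of registers.
\end{definition}

As everywhere else, the space in this definition is counted in bits; see Remark~\ref{rem:words}.

\subsection{$d$-light Graphs}

A set $S$ is \emph{adaptively exposed} if it is grown from a single vertex by repeatedly looking at $E_S$ and adding a vertex of $N(S)$.

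\begin{definition}[$d$-light graph \cite{RV16}]
A random graph is \emph{$d$-light} if the following holds for every adaptively exposed $S$, every outcome of $E_S$, and every $u\in N(S)$, and also for $S=\emptyset$ and every $u\in V$. Conditioned on that outcome, $|N(u)\setminus S|$ is stochastically dominated by a binomial variable $B(\alpha,d/\alpha)$, for some $d\le\alpha\le n$.
\end{definition}

For $s\ge0$, the function $j\mapsto(1+s)^j$ is nondecreasing. Hence, for such $S$ and $u$,
\begin{equation}\label{eq:light}
\expect\bigl[(1+s)^{|N(u)\setminus S|}\ \big|\ E_S\bigr]\ \le\ (1+sd/\alpha)^\alpha\ \le\ e^{sd}.
\end{equation}

\subsection{Almost $k$-wise Independence}

A random function $h:[n]\to\{0,\dots,L-1\}$ is \emph{$\eps$-almost $k$-wise independent} if its values at any $t\le k$ distinct points are within statistical distance $\eps$ of uniform on $\{0,\dots,L-1\}^t$.

\begin{theorem}[\cite{MRRR14}]\label{thm:hash}
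Let $L$ be a constant power of $2$, let $k=O(\log n)$, and let $1/\eps\le\poly(n)$. There is an $\eps$-almost $k$-wise independent $h:[n]\to\{0,\dots,L-1\}$ that has a seed of $O(\log n)$ bits and can be evaluated in $O(\log\log n)$ time and $O(\log n)$ space.
\end{theorem}

\section{Bounding the Size of the Relevant Vicinity}
\label{sec:vicinity}

Let $L$ be the least power of $2$ with $L\ge\max\{4d,2\}$, and set
\[
\theta=\frac{1}{L2^L}.
\]
A function $h:V\to\{0,\dots,L-1\}$ gives each vertex a \emph{level}. We order the vertices by level and break ties by name. Thus $x\prec u$ means that $(h(x),x)$ is lexicographically smaller than $(h(u),u)$.

\begin{definition}[Relevant vicinity]
The \emph{relevant vicinity} $R(v)$ is the smallest set that contains $v$ and, together with any vertex $u$, contains every neighbor $x\prec u$ of $u$. We write $m(v)=|E_{R(v)}|$.
\end{definition}

We study $m(v)$ through the following process, which is used only in the analysis.

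\paragraph{The sweep.} Read $h(v)$. Start with a set $S=\emptyset$ of explored vertices and a set $P=\{v\}$ of pending vertices. While $P\neq\emptyset$, perform this step:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Move the $\prec$-largest vertex $u$ of $P$ to $S$, and expose its edges.
\item For each neighbor $x$ of $u$ whose level has not been read, read $h(x)$, and add $x$ to $P$ if $x\prec u$.
\end{enumerate}
A vertex enters $P$ at most once, so there are at most $n$ steps. The set $S$ is adaptively exposed.

\begin{claim}\label{clm:sweep}
The sweep ends with $S=R(v)$.
\end{claim}

\begin{proof}
Only vertices of $R(v)$ enter $P$. For the converse, note that after the step of $u$, all pending vertices precede $u$. So the vertices are explored in decreasing order. Now let $u$ be explored, and let $x\prec u$ be a neighbor of $u$. Then $x\ne v$, and $h(x)$ is read no later than the step of $u$, hence in the step of some $u'\succeq u$. Since $x\prec u'$, the vertex $x$ enters $P$ and is eventually explored.
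\end{proof}

\begin{lemma}\label{lem:moment}
Let $G$ be $d$-light, and let $h$ be uniformly random and independent of $G$. Then $\expect\bigl[e^{\theta m(v)}\bigr]\le2$ for every vertex $v$.
\end{lemma}

\begin{proof}
Consider the potential
\[
\Phi=|E_S|+\sum_{x\in P}L\,2^{h(x)}.
\]
At the start $\theta\Phi\le1/2$, and at the end $\Phi=m(v)$ by Claim~\ref{clm:sweep}. Since $e^{1/2}<2$, it suffices to show that no step increases $e^{\theta\Phi}$ in conditional expectation.

Condition on all that the sweep has seen before some step. As the sweep is deterministic, this amounts to fixing $E_S$, which is a condition on $G$ alone, and the levels read so far, which is a condition on $h$ alone. So~\eqref{eq:light} applies, and the unread levels are still uniform, independent of each other and of $G$.

Let $u$ be the vertex about to be explored, let $\ell=h(u)$, and let $X=N(u)\setminus S$. The step changes $\Phi$ by
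\[
-L2^\ell+\sum_{x\in X}Y_x,
\qquad\text{where}\qquad
Y_x=\begin{cases}1+L2^{h(x)}&\text{if $x$ enters $P$ in this step,}\\ 1&\text{otherwise.}\end{cases}
\]
Given $X$, the $Y_x$ are independent, and $0\le\theta Y_x\le1$. A vertex enters $P$ only if its level was unread and turns out to be at most $\ell$, so
\[
\expect[Y_x\mid X]\ \le\ 1+\frac1L\sum_{j=0}^{\ell}L2^j\ =\ 2^{\ell+1}.
\]
Since $e^y\le1+2y$ on $[0,1]$, we get $\expect[e^{\theta Y_x}\mid X]\le1+4\theta2^\ell$. By~\eqref{eq:light} and $L\ge4d$,
\[
\expect\Bigl[e^{\theta\sum_{x\in X}Y_x}\Bigr]\ \le\ \expect\Bigl[(1+4\theta2^\ell)^{|X|}\Bigr]\ \le\ e^{4d\theta2^\ell}\ \le\ e^{\theta L2^\ell}.
\]
This is cancelled by the factor $e^{-\theta L2^\ell}$ that comes from removing $u$ from $P$.
\end{proof}

\section{Levels from a Logarithmic Seed}
\label{sec:seed}

Deciding whether $m(v)\ge t$ requires reading at most $t$ levels. The tail bound therefore survives limited independence.

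\begin{lemma}\label{lem:tail}
Let $G$ be $d$-light, and let $h$ be $L^{-k}$-almost $k$-wise independent and independent of $G$. Then $\Pr[m(v)\ge t]\le4e^{-\theta t}$ for every vertex $v$ and every integer $1\le t\le k$.
\end{lemma}

\begin{proof}
Fix the graph. Run the sweep, and interrupt it after part (a) of a step as soon as $|E_S|\ge t$. It is interrupted if and only if $m(v)\ge t$. In that case it has read $h(v)$ and at most one level for each of the fewer than $t$ edges exposed in earlier steps. Splitting according to the values read, we see that the event $m(v)\ge t$ is a disjoint union of events, each of which prescribes $h$ at some $j\le t$ vertices.

Each of these events has probability at most $L^{-j}+L^{-k}\le2L^{-j}$, which is twice its probability under uniform levels. Summing over them and averaging over $G$, we find that $\Pr[m(v)\ge t]$ is at most twice its value under uniform levels. That value is at most $2e^{-\theta t}$ by Lemma~\ref{lem:moment} and Markov's inequality.
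\end{proof}

From now on, fix a constant $c\ge1$ and set
\[
k=\bigl\lceil\theta^{-1}\ln(4n^{c+4})\bigr\rceil.
\]
For constant $d$ we have $k=O(\log n)$ and $L^k\le\poly(n)$. We may therefore take $h$ from Theorem~\ref{thm:hash} with $\eps=L^{-k}$.

\begin{corollary}\label{cor:size}
Let $d$ be a constant. With probability at least $1-n^{-c}$, every vertex $v$ has $m(v)<k$. Moreover, $\expect[m(v)^2]=O(1)$ for every $v$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:tail} gives $\Pr[m(v)\ge k]\le n^{-c-4}$, and a union bound gives the first statement. Since $m(v)\le n^2$ always,
\[
\expect[m(v)^2]\ \le\ \sum_{t=1}^{k}4t^2e^{-\theta t}+n^4\cdot n^{-c-4}\ =\ O(1).\qedhere
\]
\end{proof}

\section{From Online Algorithms to LCAs}
\label{sec:lca}

\begin{theorem}[Reingold and Vardi \cite{RV16}]\label{thm:main}
Let $d>0$ and $c\ge1$ be constants, and let $G$ be $d$-light. Suppose that the search problem $F$ is solved by a crisp neighborhood-dependent online algorithm $\mcA$. Then $F$ has
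\begin{enumerate}[noitemsep]
\item an $(O(\log n\log\log n),\,O(\log^2n),\,n^{-c})$-LCA, and
\item an $(O(\log^2n),\,O(\log n\log\log n),\,n^{-c})$-LCA.
\end{enumerate}
On every inquiry, each of them takes expected time $O(\log\log n)$ and expected space $O(\log n)$.
\end{theorem}

\begin{proof}
The seed of $h$ is drawn once and kept. Let $f$ be the output of $\mcA$ under the resulting order $\prec$. Both LCAs answer an inquiry $v$ by starting with an empty table and calling $\Solve(v)$, where $\Solve(u)$ does the following.
\begin{enumerate}[noitemsep]
\item For each neighbor $x$ of $u$ in turn, test whether $x\prec u$ and $x$ is absent from the table. If so, call $\Solve(x)$.
\item Look up the values of the neighbors that precede $u$, sort them by $\prec$, and apply $\mcA$. Enter $u$ and the result in the table.
\end{enumerate}

\paragraph{Correctness.} The open calls form a decreasing path from $v$, and the vertices of finished calls are in the table. So only vertices of $R(v)$ are called, each at most once. By induction along $\prec$, the value entered for $u$ is $f(u)$. Hence, for every seed, all answers agree with the feasible solution $f$.

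\paragraph{Common costs.} Let $M=m(v)+2$, and let $D=2+\max_{u\in R(v)}\deg u$, so that $D\le M$. Since $R(v)$ is connected,
\begin{equation}\label{eq:degsum}
\sum_{u\in R(v)}(1+\deg u)\le3M.
\end{equation}
Thus there are $O(M)$ evaluations of $h$ and $O(M)$ table operations.

In Step~2 we represent a neighbor by its position in the list of $u$, its level and its value. This takes $O(\log D)$ bits, and the name of the neighbor can be fetched in constant time when the sort or $\mcA$ asks for it. We sort in place, by heapsort. Only one Step~2 is in progress at a time. So everything other than the recursion stack and the table costs
\[
O(M\log M+M\log\log n)\text{ time}\qquad\text{and}\qquad O(\log n+D\log D)\text{ space}.
\]

\begin{construction}\label{con:tree}
Use an ordinary recursion stack, and keep the table in a balanced search tree keyed by vertex names.
\end{construction}

This adds $O(M\log M)$ time and $O(M\log n)$ space.

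\begin{construction}\label{con:replay}
Keep the names of $v$ and of the current vertex in registers, and store no names in the stack or the table.

\emph{The stack.} The frame of $u$ holds two positions in the adjacency list of $u$. One is the position that Step~1 has reached. The other is the position of the caller, if there is one; it is found by scanning the list on entry, and it yields the caller's name on return. Each position is written in binary at the start of a field of $1+\deg u$ bits. The top frame belongs to the current vertex, so its size is known.

\emph{The table.} Keep only a \emph{transcript}: the outcomes of the tests of Step~1 and the values produced in Step~2, in the order in which they occur. To look up a vertex $x$, replay $\Solve(v)$ on a second stack, reading each outcome and each value from the transcript instead of computing it. If the replay reads a value while its current vertex is $x$, return that value. If the transcript runs out first, report that $x$ is absent.
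\end{construction}

The replay retraces the computation made so far, so it meets exactly the entries of the table. It never evaluates $h$, runs $\mcA$ or makes lookups of its own. It therefore spends $O(1+\deg u)$ time at a vertex $u$, and $O(M)$ time in all by~\eqref{eq:degsum}. Again by~\eqref{eq:degsum}, the transcript and the two stacks occupy $O(M)$ bits. So Construction~\ref{con:replay} adds $O(M^2)$ time and $O(M+\log n)$ space.

\paragraph{Complexity.} The totals are as follows.
\begin{center}
\begin{tabular}{lll}
 & Time & Space\\ \hline
Construction~\ref{con:tree} & $O(M\log M+M\log\log n)$ & $O(M\log n)$\\
Construction~\ref{con:replay} & $O(M^2+M\log\log n)$ & $O(\log n+M+D\log D)$
\end{tabular}
\end{center}
By Corollary~\ref{cor:size}, with probability at least $1-n^{-c}$ we have $D\le M=O(\log n)$ for all inquiries at once. This proves parts~1 and~2. In both rows the time is $O(M^2\log\log n)$ and the space is $O(M^2\log n)$. Since $\expect[M^2]=O(1)$, the expected bounds follow.
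\end{proof}

The second construction does somewhat better than the theorem requires.

\begin{corollary}\label{cor:logspace}
Under the assumptions of Theorem~\ref{thm:main}, $F$ has an $(O(\log^2n),\,O(\log n),\,n^{-c})$-LCA.
\end{corollary}

\begin{proof}
Taking $S=\emptyset$ in the definition of $d$-light graphs gives $\Pr[\deg u\ge j]\le\binom{\alpha}{j}(d/\alpha)^j\le d^j/j!$. This is at most $n^{-c-2}$ for some $j=O(\log n/\log\log n)$. So $D\log D=O(\log n)$, except with probability $n^{-c-1}$. Now use Construction~\ref{con:replay} with $c+1$ in place of $c$.
\end{proof}

The extension of Reingold and Vardi to slowly growing $d$ also follows.

\begin{corollary}
If $d=O(\log\log n)$ and the other assumptions of Theorem~\ref{thm:main} hold, then $F$ has a $(\polylog n,\,\polylog n,\,n^{-c})$-LCA.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:moment} and~\ref{lem:tail} hold for every $d$, and now $1/\theta$ and $k$ are polylogarithmic. So are the seed length and evaluation cost of the function in Appendix~\ref{app:hash} with $\eps=L^{-k}$. Use this function in Construction~\ref{con:tree}.
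\end{proof}

\begin{remark}\label{rem:words}
Suppose that $\mcA$ were allowed a whole word of workspace per input pair. The proof of Theorem~\ref{thm:main} would be unchanged, except that the workspace of one call to $\mcA$ would have to be added to the high-probability space bound in part~2. No simulation that runs $\mcA$, including that of~\cite{RV16}, can avoid this term. Indeed, take $q=\lfloor\sqrt{\log n/\log\log n}\rfloor$ vertices, join each pair of them independently with probability $1/q$, and leave the other vertices isolated. This graph is $1$-light, and it contains a $q$-clique with probability at least $n^{-1/4}$. In any order, the last vertex of the clique has $q-1$ earlier neighbors, and $q$ words are far more than $\log n\log\log n$ bits.
\end{remark}

\appendix

\section{A Fast Almost $k$-wise Independent Function}
\label{app:hash}

We recall a construction with the parameters of Theorem~\ref{thm:hash}. It follows the approach of~\cite{AGHP92,MRRR14}, and we claim no novelty for it. Here a multiplication in a binary field whose elements have $O(\log n)$ bits counts as $O(1)$ word operations.

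Let $K$ be the least power of $2$ with $K\ge k$. Choose $r=O(k+\log(n/\eps))$ with $2^r\ge\max\{n,\,2^kK/\eps\}$, and identify $[n]$ with a subset of $\mathrm{GF}(2^r)$. The seed consists of independent uniform field elements $a,b_1,\dots,b_{\log_2L}$. Put
\[
z(x)=\sum_{j=0}^{K-1}(ax)^j=\prod_{i=0}^{\log_2K-1}\bigl(1+(ax)^{2^i}\bigr).
\]
The $i$th bit of $h(x)$ is the inner product modulo $2$ of the bit strings $b_i$ and $z(x)$. An evaluation takes $O(\log K)$ field operations and $\log_2L$ parity computations, and a parity takes $O(\log r)$ shifts and XORs. For the parameters of Theorem~\ref{thm:hash} we have $r=O(\log n)$, so the seed length, time and space are as stated.

To check independence, fix a set $U$ of at most $k$ points. For a nonempty $T\subseteq U$,
\[
\sum_{x\in T}z(x)=\sum_{j=0}^{K-1}\Bigl(\sum_{x\in T}x^j\Bigr)a^j .
\]
This is a nonzero polynomial in $a$, because the Vandermonde matrix $(x^j)_{x\in T,\,0\le j<|T|}$ is nonsingular. It therefore vanishes with probability at most $K/2^r$. By a union bound over $T$, the vectors $z(x)$, $x\in U$, are linearly independent over $\mathrm{GF}(2)$, except with probability $2^kK/2^r\le\eps$. When they are linearly independent, the values $h(x)$, $x\in U$, are uniform and independent over the choice of the $b_i$.

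\end{document}
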